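\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\gc}{\mathrm{gc}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\proj}[1]{\lvert #1\rangle\langle #1\rvert}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Universality of free fermions in a general well at all temperatures and the equivalence of ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the local statistics of the canonical ensemble of $n$ trapped free fermions at positive temperature are universal as $n\to\infty$. For a large class of potentials on the line, the rightmost particle follows the Tracy--Widom, the KPZ crossover or the Gumbel distribution, and these three regimes cover all temperatures. In every dimension we find the local limits in the bulk, for continuous potentials, and at regular edge points, for $C^1$ potentials. Liechty and Wang treated the quadratic well on the line, which is the Moshe--Neuberger--Shapiro random matrix model, at fixed and at critical temperatures. Our main tool is an inequality for finite $n$: on any region, the total variation distance between the canonical and the grand canonical ensembles is at most an absolute constant times that region's share of the variance of the particle number.
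\end{abstract}

\section{Introduction}

The subject of this paper is a system of $n$ spinless free fermions in thermal equilibrium in a potential well $V$ on $\R^d$. When $d=1$ and $V$ is quadratic, the particles are distributed as the eigenvalues of the random matrix model of Moshe, Neuberger and Shapiro \cite{MNS}, called the MNS model below.

The basic problem is to describe the particles near the edge and in the bulk as $n\to\infty$. Johansson \cite{Johansson} studied the \emph{grand canonical} MNS model, where the particle number is random and the process is determinantal. He found limits that interpolate between random matrix statistics and Poisson statistics. The \emph{canonical} ensemble has exactly $n$ particles and is not determinantal. Liechty and Wang \cite{LW} obtained its edge and bulk limits for the MNS model, at fixed temperature and at the two critical scales, from a contour integral formula and the asymptotics of Hermite functions. Dean, Le Doussal, Majumdar and Schehr \cite{DLMS} predicted, by nonrigorous arguments, that these limits and their analogues on $\R^d$ do not depend on the potential. Deleporte and Lambert \cite{DL} proved this prediction at zero temperature, for smooth $V$. We know of no earlier proof at positive temperature, in either ensemble.

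Here we prove the prediction at positive temperature for the canonical ensemble. The edge and bulk theorems of \cite{LW} are special cases. Our results also add to what is known for the MNS model itself. The Gumbel and Poisson laws occur in \cite{LW} only as degenerations of the critical limits, while we obtain them as limits of the $n$-particle system, throughout the supercritical range.

The proofs have two independent parts. The first compares the two ensembles in total variation, for arbitrary $n$, temperature and Hamiltonian, with an error of optimal order. The second finds the limits of the grand canonical kernel from the Feynman--Kac formula, without any asymptotics of eigenfunctions.

\subsection{Notation}

We write
\begin{equation}
 f(\lambda)=\frac1{1+e^{\lambda}},\qquad f_T(\lambda)=f(\lambda/T)\quad(T>0),\qquad f_0=1_{(-\infty,0)}.
\end{equation}
The distance $\dTV$ between two laws is the supremum of the difference of their values on an event. The law of the restriction to $A$ of a point process with law $\Prob$ is $\Prob^A$. The operator norm is $\|\cdot\|$ and the Schatten norms are $\|\cdot\|_p$. The letters $C$ and $c$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

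\subsection{Definition of the model}

We always assume that
\begin{equation}\label{eq:V}
 V\in C(\R^d),\qquad \min V=0,\qquad \lim_{|x|\to\infty}\frac{V(x)}{\log|x|}=\infty .
\end{equation}
The one-particle Hamiltonian is
\begin{equation}
 H=-\hbar^2\Delta+V,\qquad \hbar=n^{-1/d}.
\end{equation}
Let $E_0\le E_1\le\dotsb$ be its eigenvalues and $\varphi_0,\varphi_1,\dotsc$ real orthonormal eigenfunctions. The operator $e^{-H/T}$ has finite trace for every $T>0$, see \eqref{eq:GT}. For a set $S$ of $m$ indices, let $\Phi_S=(m!)^{-1/2}\det(\varphi_k(x_i))_{k\in S,\,1\le i\le m}$. The canonical ensemble $\Prob_n$ at temperature $T=T_n>0$ has the density
\begin{equation}\label{eq:density}
 P_n(x_1,\dots,x_n)=\frac1{Z_n}\sum_{|S|=n}e^{-\sum_{k\in S}E_k/T}\,|\Phi_S(x_1,\dots,x_n)|^2 .
\end{equation}
Its $m$-correlation function is denoted by $R_n^{(m)}$.

The chemical potential $\mu_n$ and the numbers $p_k,v_k$ are defined by
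\begin{equation}
 p_k=f_T(E_k-\mu_n),\qquad \sum_kp_k=n,\qquad v_k=p_k(1-p_k).
\end{equation}
Let the random set $S$ contain each $k$ independently with probability $p_k$, put $N=|S|$, and given $S$ place $N$ particles with density $|\Phi_S|^2$. The result is the grand canonical ensemble $\Prob_{\gc}$, and conditioning it on $N=n$ gives $\Prob_n$. Set
\begin{equation}
 K(x,y)=\sum_kp_k\varphi_k(x)\varphi_k(y),\qquad B(x,y)=\sum_kv_k\varphi_k(x)\varphi_k(y).
\end{equation}
Then $\Prob_\gc$ is determinantal with kernel $K$ \cite{Johansson}, and $B=K-K^2$ as operators. Finally let
\begin{equation}
 \sigma^2=\sum_kv_k,\qquad \tau(A)=\int_AB(x,x)\,dx .
\end{equation}
Under $\Prob_\gc$, $\sigma^2=\tau(\R^d)$ is the variance of $N$, and $\tau(A)$ is the covariance of $N$ with the number of particles in $A$. It is at most the mean number of particles in $A$.

The limits are expressed through classical quantities. Let $\nu$ be the image of the measure $(2\pi)^{-d}dx\,d\xi$ under $(x,\xi)\mapsto|\xi|^2+V(x)$. It has no atoms, infinite mass and support $[0,\infty)$. For $T\ge0$ define $\mu(T)$, and the Fermi energy $E_F$, by
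\begin{equation}\label{eq:mu}
 \int f_T(\lambda-\mu(T))\,d\nu(\lambda)=1,\qquad E_F=\mu(0).
\end{equation}

\subsection{Statement of results}

Our first theorem holds for finite $n$.

\begin{thm}\label{thm:equiv}
There are an absolute constant $C$, and constants $C_m$ depending only on $m$, such that the following hold for all $d$, $V$, $n$ and $T$.
\begin{enumerate}[label=(\alph*)]
\item For every measurable $A\subseteq\R^d$,
\begin{equation}\label{eq:TV}
 \dTV(\Prob_n^A,\Prob_\gc^A)\le C\,\frac{\tau(A)}{1+\sigma^2}.
\end{equation}
\item For all $x_1,\dots,x_m$,
\begin{equation}
 \Big|R_n^{(m)}(x_1,\dots,x_m)-\det(K(x_i,x_j))_{i,j=1}^m\Big|
 \le\frac{C_m}{1+\sigma^2}\Big(\sum_{i=1}^mB(x_i,x_i)\Big)\Big(\sum_{i=1}^mK(x_i,x_i)\Big)^{m-1}.
\end{equation}
\end{enumerate}
\end{thm}

The proof uses only the orthonormality of the $\varphi_k$, so it applies to fixed-size determinantal processes on other spaces too. In that generality the order in \eqref{eq:TV} cannot be improved. Indeed, take $2n$ sites with equal energies, and let the $\varphi_k$ be their indicators. Then \eqref{eq:TV} bounds by $C|A|/n$ the distance between $|A|$ draws with and without replacement from a balanced urn, and Diaconis and Freedman \cite{DF} showed that this is the true order. Part (b) is a pointwise, nonasymptotic form of estimates by H\'ajek \cite{Hajek} and by Barthelm\'e, Amblard and Tremblay \cite{BAT}. Those papers compare inclusion probabilities of a fixed order when $\sigma\to\infty$. Part (a) controls all events in $A$ at once, and needs no condition on $\sigma$.

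\medskip

Next let $d=1$, and let $x_+$ be the largest solution of $V(x)=E_F$. We use two conditions.
\begin{enumerate}
\item[(A)] $V\in C^1(\R)$, and $V'(x)\ne0$ whenever $V(x)=E_F$.
\item[(B)] $V'>0$ on $[x_+,\infty)$, and for some $\alpha>0$ the function $V'(x)/|x|^{\alpha-1}$ has finite nonzero limits as $x\to\pm\infty$.
\end{enumerate}
Condition (A) allows several wells. Both conditions hold, for example, for convex polynomials satisfying \eqref{eq:V} and for $|x|^\alpha$ with $\alpha>1$. For $t\ge0$ let
\begin{equation}
 F_t(s)=\det(I-K_t)_{L^2(s,\infty)},\qquad K_t(u,v)=\int_\R f_t(r)\Ai(u-r)\Ai(v-r)\,dr .
\end{equation}
Thus $F_0$ is the GUE Tracy--Widom distribution, and $F_t$ with $t>0$ is the Kardar--Parisi--Zhang (KPZ) crossover distribution of \cite{Johansson,ACQ}.

\begin{thm}\label{thm:edge}
Let $d=1$, assume (A), and put $\kappa=V'(x_+)$.
\begin{enumerate}[label=(\alph*)]
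\item If $T_n/(\kappa\hbar)^{2/3}\to t\in[0,\infty)$, then for every $s\in\R$
\begin{equation}
 \lim_{n\to\infty}\Prob_n\big(\max(x_1,\dots,x_n)\le x_++\kappa^{-1/3}\hbar^{2/3}s\big)=F_t(s).
\end{equation}
\item Assume also (B), and let $T_n/\hbar^{2/3}\to\infty$, with no upper bound on $T_n$. Define $b_n$ by $\Lambda_n(b_n)=1$, where
\begin{equation}\label{eq:Lambda}
 \Lambda_n(y)=\sqrt{\frac{T_n}{4\pi\hbar^2}}\int_y^\infty e^{(\mu(T_n)-V(x))/T_n}dx,
\end{equation}
and let $a_n=T_n/V'(b_n)$. Then for every $s\in\R$
\begin{equation}
 \lim_{n\to\infty}\Prob_n\big(\max(x_1,\dots,x_n)\le b_n+a_ns\big)=\exp(-e^{-s}).
\end{equation}
Moreover, the points $(x_i-b_n)/a_n$ that lie in $(s,\infty)$ converge in total variation to the Poisson process with intensity $e^{-u}du$ on $(s,\infty)$.
\end{enumerate}
\end{thm}

In the bulk the dimension is arbitrary and \eqref{eq:V} is the only assumption. For a constant $w$ and a function $g$ we have the kernel
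\begin{equation}\label{eq:bulkkernel}
 g(-\Delta+w)(u,v)=\frac1{(2\pi)^d}\int_{\R^d}g(|\xi|^2+w)\,e^{i\xi\cdot(u-v)}d\xi .
\end{equation}

\begin{thm}\label{thm:bulk}
\begin{enumerate}[label=(\alph*)]
\item Let $T_n\to T\in[0,\infty)$, $x_0\in\R^d$ and $w=V(x_0)-\mu(T)$. Then, locally uniformly in $u_1,\dots,u_m$,
\begin{equation}
 \lim_{n\to\infty}\hbar^{dm}R_n^{(m)}(x_0+\hbar u_1,\dots,x_0+\hbar u_m)=\det\big(f_T(-\Delta+w)(u_i,u_j)\big)_{i,j=1}^m .
\end{equation}
\item Let $T_n\to\infty$, and let $A_n$ be measurable sets with $\sup_n\int_{A_n}R_n^{(1)}<\infty$. Then the total variation distance between $\Prob_n^{A_n}$ and the Poisson process on $A_n$ with intensity $R^{(1)}_n$ tends to $0$.
\end{enumerate}
\end{thm}

For $d=1$, $T=0$ and $w<0$, the limit in (a) is the sine process with density $\sqrt{-w}/\pi$.

The MNS model, in the normalization of \cite{LW}, is \eqref{eq:density} with the Hamiltonian $-d^2/dx^2+x^2/4$ and the temperature $-1/\log q$. For this model the constants are explicit.

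\begin{cor}\label{cor:MNS}
Let $\lambda_{\max}$ be the rightmost particle of the $n$-particle MNS model with $q=e^{-\eta}$, where $\eta=\eta_n>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\eta n^{1/3}\to c\in(0,\infty]$, then $n^{1/6}(\lambda_{\max}-2\sqrt n)$ converges in law to $F_{1/c}$.
\item If $\eta n^{1/3}\to0$, then $\frac12\eta b(\lambda_{\max}-b)$ converges in law to the Gumbel distribution, where $b>0$ solves
\begin{equation}\label{eq:b}
 \sqrt\pi\,\eta^{3/2}\,b\,e^{\eta b^2/4}=q^{-n}-1 .
\end{equation}
\end{enumerate}
\end{cor}

\begin{rmk}
\begin{enumerate}[label=(\roman*)]
\item The cases of fixed $\eta$ and of $\eta=cn^{-1/3}$ in Corollary \ref{cor:MNS}(a) are \cite[Theorem 2]{LW}. Theorem \ref{thm:bulk}(a) contains \cite[Theorem 3]{LW}, see Section \ref{sec:MNS}. For the grand canonical MNS model with $\eta=c/n$, the Poisson limit at the edge is in \cite{Johansson}.
\item Some restriction on $A$ is needed for the two ensembles to agree. Fluctuations of macroscopic observables do depend on the ensemble \cite{GMST}.
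\item Our limit theorems come without rates. At zero temperature and for smooth $V$, rates for the kernels are given in \cite{DL}.
\end{enumerate}
\end{rmk}

\subsection{Generalizations and related models}

The edge limit has a counterpart in every dimension. Write $u=(u^1,u')\in\R\times\R^{d-1}$, and set
\begin{equation}\label{eq:edgekernel}
 g(-\Delta+u^1)(u,v)=\frac1{(2\pi)^{d-1}}\int_\R\int_{\R^{d-1}}g(r+|\xi|^2)\,e^{i\xi\cdot(u'-v')}\Ai(u^1-r)\Ai(v^1-r)\,d\xi\,dr .
\end{equation}
For $d=1$ and $g=f_t$ this is $K_t$.

\begin{thm}\label{thm:edged}
Let $V$ be $C^1$ near a point $x_0$ with $V(x_0)=E_F$ and $\kappa=|\nabla V(x_0)|>0$. Let $O$ be an orthogonal matrix with first column $\nabla V(x_0)/\kappa$, and let $\ell=\kappa^{-1/3}\hbar^{2/3}$. Suppose $T_n/(\kappa\hbar)^{2/3}\to t\in[0,\infty)$. Then there are points $y_n\to x_0$ with $V(y_n)=\mu_n+o(\hbar^{2/3})$, and for any such points, locally uniformly,
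\begin{equation}
 \lim_{n\to\infty}\ell^{dm}R_n^{(m)}(y_n+\ell Ou_1,\dots,y_n+\ell Ou_m)=\det\big(f_t(-\Delta+u^1)(u_i,u_j)\big)_{i,j=1}^m .
\end{equation}
\end{thm}

The limiting kernels in Theorems \ref{thm:bulk} and \ref{thm:edged} are those predicted in \cite{DLMS}, and the idea of reaching them through the imaginary time propagator comes from that paper. Identifying a scaling limit by the convergence of a rescaled operator is also the approach of \cite{Bornemann,DL} at zero temperature. The one-dimensional kernels have been obtained rigorously in other solvable models, such as grand canonical fermions in a box \cite{CMO} and the periodic Schur process \cite{BB}.

\subsection*{Outline}

Section \ref{sec:equiv} contains the proof of Theorem \ref{thm:equiv}. Section \ref{sec:edge} begins with estimates valid in all dimensions and then proves Theorem \ref{thm:edge}. Theorems \ref{thm:bulk} and \ref{thm:edged} follow in Section \ref{sec:bulk}, and Corollary \ref{cor:MNS} in Section \ref{sec:MNS}. Appendix \ref{sec:app} locates the chemical potential in dimension one.

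\section{Proof of Theorem \ref{thm:equiv}}\label{sec:equiv}

It is enough to treat finitely many levels. Indeed, keep only the levels $k<L$, where $L>n$, and readjust the chemical potential. As $L\to\infty$ it decreases to $\mu_n$. The laws of $S$ in both ensembles then converge in total variation, and $K$, $B$, $\sigma$, $\tau(A)$, $R_n^{(m)}$ converge by dominated convergence. So in this section $k$ runs over a finite set. We put $\bs^2=1+\sigma^2$, and $p_J=\prod_{k\in J}p_k$ for a set $J$ of indices.

\subsection{Occupation numbers and correlation functions}

As in \cite{LW}, we impose $N=n$ by integrating over a circle. For $\theta\in[-\pi,\pi]$ let
\begin{equation*}
 \zeta=e^{i\theta}-1,\qquad \chi_k=1+\zeta p_k,\qquad \chi^J=\prod_{k\notin J}\chi_k .
\end{equation*}
We have $|\chi_k|^2=1-v_k|\zeta|^2$ and $|\zeta|\ge2|\theta|/\pi$, so $|\chi_k|\le e^{-v_k\theta^2/5}$. Since $v_k\theta^2/5\le\pi^2/20<\log2$,
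\begin{equation}\label{eq:chi}
 |\chi^J|\le2^{|J|}e^{-\sigma^2\theta^2/5}\le C\,2^{|J|}e^{-\bs^2\theta^2/5}.
\end{equation}

\begin{lem}\label{lem:occ}
We have $\Prob(N=n)\ge c/\bs$, and for $|J|=m\ge1$,
\begin{equation}\label{eq:occ}
 \big|\Prob(J\subseteq S\mid N=n)-p_J\big|\le\frac{C_m}{\bs^2}\,p_J\sum_{k\in J}(1-p_k).
\end{equation}
\end{lem}

\begin{proof}
If a finite sum of independent Bernoulli variables has an integer mean, then the mean is its most probable value \cite{Darroch,JS}. By Chebyshev's inequality, the at most $4\sigma+1$ integers within $2\sigma$ of $n$ carry probability at least $3/4$. This gives the first claim.

Let $Y=|J\setminus S|$, $y=\E Y=\sum_{k\in J}(1-p_k)$ and $g(\theta)=e^{-i(n-m)\theta}\chi^J$. By Fourier inversion,
\begin{equation}\label{eq:inv}
 \Prob(J\subseteq S,\,N=n)-p_J\Prob(N=n)=\frac{p_J}{2\pi}\int_{-\pi}^\pi g(\theta)\big(1-\E e^{-i\theta Y}\big)d\theta .
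\end{equation}
Since $\E Y^2\le my$, we have $1-\E e^{-i\theta Y}=i\theta y+\bigO(my\theta^2)$. For $|\theta|\le1$ the number
\begin{equation*}
 e^{-ip_k\theta}\chi_k=(1-p_k)e^{-ip_k\theta}+p_ke^{i(1-p_k)\theta}
\end{equation*}
has real part at least $1/2$ and imaginary part $\bigO(v_k|\theta|^3)$. As $\sum_kp_k=n$, it follows that $g(\theta)$ has argument $y\theta+\bigO(\sigma^2|\theta|^3)$. Hence $|\Im g|\le C|g|(m|\theta|+\sigma^2|\theta|^3)$, and this bound is trivial for $|\theta|>1$. By \eqref{eq:chi}, the real part of the integrand in \eqref{eq:inv} is bounded in absolute value by $C_my(\theta^2+\sigma^2\theta^4)e^{-\bs^2\theta^2/5}$. The integral of this is at most $C_my\bs^{-3}$. Dividing by $\Prob(N=n)$ we obtain \eqref{eq:occ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}(b)]
Given $S$, the particles are determinantal with kernel $\sum_{k\in S}\varphi_k(x)\varphi_k(y)$. Let $\mathsf K=(K(x_i,x_j))$ and $\mathsf B=(B(x_i,x_j))$, which are positive semidefinite $m\times m$ matrices. Let $d_J=|\det(\varphi_k(x_i))_{k\in J,\,i\le m}|^2$. The Cauchy--Binet formula gives
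\begin{equation*}
 R^{(m)}_n=\sum_{|J|=m}\Prob(J\subseteq S\mid N=n)\,d_J,\qquad
 \det(\mathsf K+z\mathsf B)=\sum_{|J|=m}d_J\prod_{k\in J}(p_k+zv_k).
\end{equation*}
By \eqref{eq:occ}, $|R_n^{(m)}-\det\mathsf K|$ is at most $C_m\bs^{-2}$ times the derivative of the second sum at $z=0$. That derivative is $\Tr(\mathsf B\adj\mathsf K)\le(\Tr\mathsf B)(\Tr\mathsf K)^{m-1}$.
\end{proof}

\subsection{Two estimates in Fock space}

Fix $A$ and write $\tau=\tau(A)$. Let $\psi_k$ be the restriction of $\varphi_k$ to $A$, and let $\hh\subseteq L^2(A)$ be the complex span of the $\psi_k$. We may assume $\hh\neq\{0\}$. On $\hh$ define
\begin{equation}
 Q_S=\sum_{k\in S}\proj{\psi_k},\qquad Q=\sum_kp_k\proj{\psi_k},\qquad B_A=\sum_kv_k\proj{\psi_k}.
\end{equation}
Then $\Tr B_A=\sum_kv_k\|\psi_k\|^2=\tau$. The map $\Psi:g\mapsto(\langle\psi_k,g\rangle)_k$ is a contraction by Bessel's inequality. With $P=\operatorname{diag}(p_k)$ we have $Q=\Psi^*P\Psi$, and so $Q^2\le\Psi^*P^2\Psi$. Thus
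\begin{equation}\label{eq:G}
 G:=Q(I-Q)\ge B_A>0,\qquad\text{and in particular}\quad 0<Q<I .
\end{equation}

We recall some standard facts about the ideal Fermi gas \cite[Section 5.2]{BR}. Let $\mathcal F=\bigoplus_j\Lambda^j\hh$. Its creation and annihilation operators satisfy $\{a(h),a^*(g)\}=\langle h,g\rangle$ and $\|a(h)\|=\|h\|$. Let $\mathcal A$ be the algebra of operators on $\mathcal F$ that preserve each $\Lambda^j\hh$. It is spanned by the monomials
\begin{equation}\label{eq:monomial}
 X=a^*(g_1)\dotsm a^*(g_j)\,a(h_j)\dotsm a(h_1),\qquad j\ge0 .
\end{equation}
The map $\Gamma(L)=\bigoplus_j\Lambda^jL$ is multiplicative, and $\Tr\Gamma(L)=\det(I+L)$. For an operator $Z$ on $\hh$ with $I-Z$ invertible, put
\begin{equation}
 \rho(Z)=\det(I-Z)\,\Gamma\big(Z(I-Z)^{-1}\big)\in\mathcal A .
\end{equation}
If $0<Z<I$, then $\rho(Z)$ is positive with trace $1$, and Wick's formula says that for $X$ as in \eqref{eq:monomial},
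\begin{equation}\label{eq:Wick}
 \Tr(\rho(Z)X)=\det(\langle h_r,Zg_s\rangle)_{r,s=1}^j .
\end{equation}
By analytic continuation, $\rho$ extends to a polynomial map on all operators $Z$, and \eqref{eq:Wick} remains true.

For $0<Z<I$, the determinantal process on $A$ with kernel $Z$ has the Janossy densities
\begin{equation}\label{eq:Janossy}
 \det(I-Z)\det(L(x_r,x_s))_{r,s=1}^j,\qquad L=Z(I-Z)^{-1},
\end{equation}
see \cite{Soshnikov}. Divided by $j!$, this is the diagonal of the integral kernel of $\rho(Z)$ on $\Lambda^j\hh\subseteq L^2(A^j)$. So an event has probability $\Tr(\rho(Z)X)$, where $X\in\mathcal A$ is the compression to $\mathcal F$ of multiplication by its indicator, and $\|X\|\le1$. By continuity the same holds for $0\le Z\le I$. Given $S$, the particles in $A$ have kernel $Q_S$, while $\Prob^A_\gc$ has kernel $Q$. Therefore
\begin{equation}\label{eq:totrace}
 \dTV(\Prob_n^A,\Prob_\gc^A)\le\big\|\E[\rho(Q_S)\mid N=n]-\rho(Q)\big\|_1 .
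\end{equation}

We need two bounds on the Taylor coefficients of $\rho$ at $Q$. The first rests on a derivative formula of the kind used for Gaussian states in \cite{BMEL}.

\begin{lem}\label{lem:rankone}
There are $\rho_J\in\mathcal A$, with $\rho_\emptyset=\rho(Q)$, such that for all complex numbers $z_k$
\begin{equation}\label{eq:multi}
 \rho\Big(Q+\sum_kz_k\proj{\psi_k}\Big)=\sum_J\rho_J\prod_{k\in J}z_k,\qquad \|\rho_J\|_1\le\prod_{k\in J}4\|\psi_k\|^2 .
\end{equation}
\end{lem}

\begin{proof}
For $\psi\in\hh$, the map $X\mapsto\{a(\psi),[X,a^*(\psi)]\}$ on $\mathcal A$ has norm at most $4\|\psi\|^2$ for the operator norm. Its transpose $D_\psi$ under the pairing $\Tr(RX)$ has the same bound for the trace norm. For the monomial \eqref{eq:monomial}, the anticommutation relations give
\begin{equation*}
 \{a(\psi),[X,a^*(\psi)]\}=\sum_{r,s=1}^j(-1)^{r+s}\langle h_r,\psi\rangle\langle\psi,g_s\rangle X^{(r,s)},
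\end{equation*}
where $X^{(r,s)}$ is $X$ with $a(h_r)$ and $a^*(g_s)$ deleted. Compare this with the cofactor formula for a rank one perturbation of the determinant in \eqref{eq:Wick}. We get $\rho(Z+z\proj\psi)=(1+zD_\psi)\rho(Z)$ for all $Z$ and $z$. Apply this once for each $k$, and use $\|\rho(Q)\|_1=1$.
\end{proof}

In Lemma \ref{lem:rankone} each order of the expansion will cost a factor $\tau$. The second bound lowers this cost to $\sqrt\tau$, which is what makes \eqref{eq:TV} linear in $\tau$.

\begin{lem}\label{lem:chisq}
Let $\Xi=\sum_kz_k\proj{\psi_k}$ with $|z_k|\le\delta v_k$, and write $\rho(Q+z\Xi)=\sum_jz^j\rho^{(j)}$. Then
\begin{equation}
 \|\rho^{(j)}\|_1\le(\delta^2\tau)^{j/2}/\sqrt{j!}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho=\rho(Q)$ and $M=G^{-1/4}\Xi G^{-1/4}$. We first show that
\begin{equation}\label{eq:identity}
 \big\|\rho^{-1/4}\rho(Q+z\Xi)\rho^{-1/4}\big\|_2^2=\det(I+|z|^2M^*M).
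\end{equation}
Both sides are polynomials in $z$ and $\bar z$, so we may take $z$ small. Put $Z=Q+z\Xi$, $L=Z(I-Z)^{-1}$ and $U=(Q^{-1}-I)^{1/2}$. Then $\rho^{-1/2}=\det(I-Q)^{-1/2}\Gamma(U)$, and the left-hand side of \eqref{eq:identity} is
\begin{equation*}
 \frac{|\det(I-Z)|^2}{\det(I-Q)}\det(I+UL^*UL)=\frac{\det U}{\det(I-Q)}\det\big((I-Z)^*U^{-1}(I-Z)+Z^*UZ\big).
\end{equation*}
Since $U^{-1}(I-Q)=UQ=G^{1/2}$, the terms linear in $z$ or $\bar z$ inside the last determinant cancel. Also $U+U^{-1}=U(I-Q)^{-1}=G^{-1/2}$. The expression becomes $\det(G^{-1/2})\det(G^{1/2}+|z|^2\Xi^*G^{-1/2}\Xi)$, which proves \eqref{eq:identity}.

Now use H\"older's inequality with $\|\rho^{1/4}\|_4=1$, and compare the coefficients of $z^j\bar z^j$ in \eqref{eq:identity}:
\begin{equation*}
 \|\rho^{(j)}\|_1^2\le\|\rho^{-1/4}\rho^{(j)}\rho^{-1/4}\|_2^2=\Tr\Lambda^j(M^*M)\le\|M\|_2^{2j}/j! .
\end{equation*}
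It remains to bound $M$. By the Cauchy--Schwarz inequality, $\Xi=B_A^{1/2}\Theta B_A^{1/2}$ with $\|\Theta\|\le\delta$. So $M=Y\Theta Y^*$ with $Y=G^{-1/4}B_A^{1/2}$. By \eqref{eq:G} and operator monotonicity, $G^{-1/2}\le B_A^{-1/2}$, and hence $Y^*Y\le B_A^{1/2}$. Thus $\|M\|_2^2\le\delta^2\|Y\|_4^4\le\delta^2\Tr B_A=\delta^2\tau$.
\end{proof}

\subsection{Total variation distance}

We now prove Theorem \ref{thm:equiv}(a). We may assume $\tau\le\bs^2/80$, since otherwise \eqref{eq:TV} holds with $C=80$. Take $z_k=1_{k\in S}-p_k$ in \eqref{eq:multi}, so that its left-hand side is $\rho(Q_S)$. By independence,
\begin{equation*}
 \E\Big[e^{i\theta N}\prod_{k\in J}(1_{k\in S}-p_k)\Big]=\chi^J\prod_{k\in J}\zeta v_k .
\end{equation*}
Applying Fourier inversion to the terms with $|J|\ge2$, we find
\begin{equation}\label{eq:split}
 \E[\rho(Q_S)\mid N=n]-\rho(Q)=\sum_k\big(\Prob(k\in S\mid N=n)-p_k\big)\rho_{\{k\}}+\frac1{2\pi\Prob(N=n)}\int_{-\pi}^\pi e^{-in\theta}r(\theta)\,d\theta,
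\end{equation}
where $r(\theta)=\sum_{|J|\ge2}\rho_J\,\chi^J\prod_{k\in J}\zeta v_k$. By Lemmas \ref{lem:occ} and \ref{lem:rankone}, the sum over $k$ has trace norm at most $C\bs^{-2}\sum_kv_k\|\psi_k\|^2=C\tau/\bs^2$.

Suppose $|\theta|\le\pi/2$. Then $|\chi_k|^2\ge1/2$, so Lemma \ref{lem:chisq} applies with $z_k=\zeta v_k/\chi_k$ and $\delta^2=2\theta^2$, and $r(\theta)=\chi^\emptyset\sum_{j\ge2}\rho^{(j)}$. For $u\ge0$ the Cauchy--Schwarz inequality gives
\begin{equation*}
 \sum_{j\ge2}\frac{u^{j/2}}{\sqrt{j!}}\le u\sum_{j\ge0}2^{-j/2}\frac{(2u)^{j/2}}{\sqrt{j!}}\le\sqrt2\,ue^u .
\end{equation*}
With $u=2\theta^2\tau$ and \eqref{eq:chi}, we get $\|r(\theta)\|_1\le3\theta^2\tau e^{2\theta^2\tau-\sigma^2\theta^2/5}$.

Suppose $|\theta|>\pi/2$. Here $\chi_k$ may vanish, and we use Lemma \ref{lem:rankone} instead. Together with \eqref{eq:chi} and $|\zeta|\le2$ it gives
\begin{equation*}
 \|r(\theta)\|_1\le e^{-\sigma^2\theta^2/5}\Big(\prod_k(1+16v_k\|\psi_k\|^2)-1\Big)\le16\tau e^{16\tau-\sigma^2\theta^2/5}.
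\end{equation*}
Since $\theta^2>2$ in this case, in both cases we have
\begin{equation}
 \|r(\theta)\|_1\le8\theta^2\tau\,e^{(8\tau-\sigma^2/5)\theta^2}\le C\theta^2\tau\,e^{-\bs^2\theta^2/10}.
\end{equation}
The integral of this bound is at most $C\tau\bs^{-3}$, and $\Prob(N=n)\ge c/\bs$. So the last term of \eqref{eq:split} also has trace norm at most $C\tau/\bs^2$. By \eqref{eq:totrace}, Theorem \ref{thm:equiv} is proved.

\section{Proof of Theorem \ref{thm:edge}}\label{sec:edge}

\subsection{Preliminary estimates of the grand canonical kernel}

In this subsection $d$ is arbitrary. Let $h=-\epsilon^2\Delta+W$, where $W$ satisfies \eqref{eq:V} up to an additive constant. Let $\omega$ be a standard Brownian bridge in $\R^d$ on $[0,1]$. The Feynman--Kac formula \cite{Simon} states that for $\beta>0$
\begin{equation}\label{eq:FK}
 e^{-\beta h}(u,v)=\frac{e^{-|u-v|^2/(4\epsilon^2\beta)}}{(4\pi\epsilon^2\beta)^{d/2}}\;\E\exp\Big(-\beta\int_0^1W\big(u+r(v-u)+\epsilon\sqrt{2\beta}\,\omega(r)\big)dr\Big).
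\end{equation}
Jensen's inequality in the variable $r$ then gives the Golden--Thompson bound
\begin{equation}\label{eq:GT}
 \Tr e^{-\beta h}\le(4\pi\epsilon^2\beta)^{-d/2}\int e^{-\beta W(u)}du<\infty .
\end{equation}
The kernel \eqref{eq:FK} is continuous, and by Mercer's theorem it equals its eigenfunction expansion at every point. We use repeatedly that $\E e^{C\max|\omega|}<\infty$ for every $C$, and that
\begin{equation}\label{eq:fexp}
 f_t(\lambda)\le e^{-\beta\lambda}\quad\text{for all }\lambda\in\R,\quad\text{if }\beta t\le1 .
\end{equation}

\begin{lem}\label{lem:Laplace}
Let $m_n$ and $m$ be positive measures on $\R$, with $m$ atomless, such that $\int e^{-\beta\lambda}dm_n\to\int e^{-\beta\lambda}dm<\infty$ for every $\beta>0$. If $0\le t_n\to t<\infty$, then $\int f_{t_n}^j\,dm_n\to\int f_t^j\,dm$ for $j=1,2$.
\end{lem}

\begin{proof}
Fix $\beta>0$ with $\beta t_n\le1$ for all $n$. The Laplace transforms of the finite measures $e^{-\beta\lambda}dm_n$ converge near $0$, so these measures converge weakly to $e^{-\beta\lambda}dm$. The functions $e^{\beta\lambda}f_{t_n}^j$ are bounded by $1$. On $\R\setminus\{0\}$ they converge locally uniformly to $e^{\beta\lambda}f^j_t$, which is continuous there. Since $m(\{0\})=0$, the integrals converge.
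\end{proof}

Let $\nu_n=n^{-1}\sum_k\delta_{E_k}$, so that $\int f_{T_n}(\lambda-\mu_n)\,d\nu_n=1$.

\begin{lem}\label{lem:mu}
If $T_n\to T<\infty$, then $\mu_n\to\mu(T)$. If $T_n\to\infty$, then $\mu_n/T_n\to-\infty$. Both statements also hold with $\mu(T_n)$ in place of $\mu_n$.
\end{lem}

\begin{proof}
By \eqref{eq:FK}, $\hbar^de^{-\beta H}(x,x)\to(4\pi\beta)^{-d/2}e^{-\beta V(x)}$ for each $x$. Fatou's lemma and \eqref{eq:GT} give
\begin{equation*}
 \int e^{-\beta\lambda}d\nu_n\to(4\pi\beta)^{-d/2}\int e^{-\beta V(x)}dx=\int e^{-\beta\lambda}d\nu .
\end{equation*}
If $T_n\to T$, Lemma \ref{lem:Laplace} shows that $\int f_{T_n}(\lambda-\mu)\,d\nu_n\to\int f_T(\lambda-\mu)\,d\nu$ for each $\mu$. The limit is less than $1$ for $\mu<\mu(T)$ and greater than $1$ for $\mu>\mu(T)$. Hence $\mu_n\to\mu(T)$.

If $T_n\to\infty$, then for fixed $L,E>0$,
\begin{equation*}
 \int f_{T_n}(\lambda+LT_n)\,d\nu_n\ge f(L+E/T_n)\,\nu_n([0,E))\to f(L)\,\nu([0,E)).
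\end{equation*}
The limit exceeds $1$ if $E$ is large, so $\mu_n<-LT_n$ for large $n$. For the last statement replace $\nu_n$ by $\nu$.
\end{proof}

Given points $y_n$, lengths $\ell=\ell_n$ and an orthogonal matrix $O$, we change variables by $x=y_n+\ell Ou$ and put
\begin{equation}\label{eq:rescale}
 W_n(u)=\frac{\ell^2}{\hbar^2}\big(V(y_n+\ell Ou)-\mu_n\big),\qquad t_n=\frac{\ell^2}{\hbar^2}T_n,\qquad h_n=-\Delta+W_n .
\end{equation}
Then $\tilde K_n(u,v)=\ell^dK(y_n+\ell Ou,y_n+\ell Ov)$ is the kernel of $f_{t_n}(h_n)$. The same rescaling of $B$ gives the kernel $\tilde B_n$ of $(f_{t_n}-f_{t_n}^2)(h_n)$.

\begin{lem}\label{lem:local}
Let $W$ be a constant or the function $u^1$. Suppose that $W_n\to W$ locally uniformly, that $W_n(u)\ge-C(1+|u|)$ for all $n$ and $u$, and that $t_n\to t<\infty$. Then, locally uniformly,
\begin{equation}
 \tilde K_n(u,v)\to f_t(-\Delta+W)(u,v),\qquad \frac{\tilde B_n(u,u)}{1+\sigma^2}\to0 .
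\end{equation}
\end{lem}

\begin{proof}
Let $u_n\to u$ and $v_n\to v$. By dominated convergence, $e^{-\beta h_n}(u_n,v_n)$ tends to the right-hand side of \eqref{eq:FK} with the potential $W$ and $\epsilon=1$. This limit is the kernel \eqref{eq:bulkkernel} or \eqref{eq:edgekernel} with $g(\lambda)=e^{-\beta\lambda}$. For constant $W$ this is a Gaussian integral. For $W=u^1$ we also use that the first coordinate of $\int_0^1\omega$ has variance $1/12$, together with the identity \cite[(2.1)]{Johansson}
\begin{equation*}
 \int_\R e^{-\beta r}\Ai(x-r)\Ai(y-r)\,dr=\frac1{\sqrt{4\pi\beta}}\exp\Big(-\frac{(x-y)^2}{4\beta}-\frac{\beta(x+y)}2+\frac{\beta^3}{12}\Big).
\end{equation*}

Let $\lambda_k$ and $\tilde\varphi_k$ be the eigenvalues and real normalized eigenfunctions of $h_n$. Consider the positive measures
\begin{equation*}
 m_n^\pm=\sum_k\big(\tilde\varphi_k(u_n)\pm\tilde\varphi_k(v_n)\big)^2\delta_{\lambda_k}.
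\end{equation*}
Their Laplace transforms are linear combinations of heat kernels, so they converge to those of the following measures $m^\pm$. If $W=w$, then $m^\pm$ is the image of $(2\pi)^{-d}|e^{i\xi\cdot u}\pm e^{i\xi\cdot v}|^2d\xi$ under $|\xi|^2+w$. If $W=u^1$, it is the image of
\begin{equation*}
 (2\pi)^{1-d}\big|e^{i\xi\cdot u'}\Ai(u^1-r)\pm e^{i\xi\cdot v'}\Ai(v^1-r)\big|^2d\xi\,dr
\end{equation*}
under $r+|\xi|^2$. These measures have no atoms. Since $g(h_n)(u_n,v_n)=\frac14\int g\,d(m_n^+-m_n^-)$, Lemma \ref{lem:Laplace} gives $f_{t_n}^j(h_n)(u_n,v_n)\to f^j_t(-\Delta+W)(u,v)$ for $j=1,2$. The sequences $u_n,v_n$ were arbitrary, so $\tilde K_n$ and $\tilde B_n$ converge locally uniformly.

If $t=0$, the limit of $\tilde B_n$ is $0$ because $f_0=f_0^2$. If $t>0$, the limit of $\tilde B_n(u,u)$ has infinite integral over $\R^d$. Indeed, it is a positive constant if $W=w$, and if $W=u^1$ we use $\int_\R\Ai^2=\infty$. Then $\sigma^2=\int\tilde B_n(u,u)\,du\to\infty$ by Fatou's lemma. In both cases the second limit follows.
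\end{proof}

At high temperature we use a simple Poisson approximation.

\begin{lem}\label{lem:Poisson}
The total variation distance between $\Prob_\gc^A$ and the Poisson process on $A$ with intensity $K(x,x)$ is at most $\int_AK^2(x,x)\,dx$, where $K^2$ is the square of the operator $K$.
\end{lem}

\begin{proof}
Let $Q=1_AK1_A$, a trace class operator with $\|Q\|\le p_0<1$. The Janossy densities of $\Prob^A_\gc$ are \eqref{eq:Janossy} with $Z=Q$, and those of the Poisson process are $e^{-\Tr Q}\prod_rQ(x_r,x_r)$. Both dominate $\det(I-Q)\det(Q(x_r,x_s))$. For the first this follows from $L\ge Q$, and for the second from Hadamard's inequality and $\det(I-Q)\le e^{-\Tr Q}$. The common minorant has total mass $\det(I-Q)\det(I+Q)\ge1-\Tr Q^2$. So the distance is at most $\Tr Q^2\le\int_AK^2(x,x)\,dx$.
\end{proof}

\subsection{The rightmost particle: $T_n=\bigO(\hbar^{2/3})$}

For the rest of this section $d=1$. We need a finer version of Lemma \ref{lem:mu}, which is proved in Appendix \ref{sec:app}, and a tail bound.

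\begin{lem}\label{lem:finemu}
Assume (A).
\begin{enumerate}[label=(\alph*)]
\item If $T_n\to0$, then both $\mu_n$ and $\mu(T_n)$ equal $E_F+o(T_n+\hbar^{2/3})$.
\item If (B) holds and $T_n/\hbar^{2/3}\to\infty$, then $\mu_n=\mu(T_n)+o(T_n)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:tail}
Let $h_n=-\epsilon_n^2\,d^2/du^2+W_n$ be operators as in \eqref{eq:FK}, with $0<\epsilon_n\le1$. Suppose that for some $0<\delta_n\to0$,
\begin{equation}\label{eq:lower}
 W_n(u)\ge-C(1+|u|)\quad(u\le0),\qquad W_n(u)\ge c\,\delta_n^{-1}\log(1+\delta_nu)-C\quad(u\ge0).
\end{equation}
Then for $\beta>0$ and $s\in\R$ there is $C'$ such that, for $u\ge s$ and large $n$, both $e^{-\beta W_n(u)}$ and $\epsilon_ne^{-\beta h_n}(u,u)$ are at most $C'/(1+u^2)$.
\end{lem}

\begin{proof}
Let $\delta=\min(1,c\beta/2)$. For $u\ge0$ and $\delta_n\le\delta$, concavity of the logarithm gives
\begin{equation*}
 \delta_n^{-1}\log(1+\delta_nu)\ge\delta^{-1}\log(1+\delta u)\ge\delta^{-1}\big(\log(1+u)+\log\delta\big).
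\end{equation*}
Hence $W_n\ge w-C''$, where $w(u)=(2/\beta)\log(1+u)$ for $u\ge0$ and $w(u)=-C|u|$ for $u\le0$. This gives the first bound. As $w$ is Lipschitz, \eqref{eq:FK} bounds $\epsilon_ne^{-\beta h_n}(u,u)$ by a constant times $e^{-\beta w(u)}\,\E e^{C\max|\omega|}$. This gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}(a)]
In \eqref{eq:rescale} take $y_n=x_+$, $O=1$ and $\ell=\kappa^{-1/3}\hbar^{2/3}$, so that $\hbar^2/\ell^2=\kappa\ell=(\kappa\hbar)^{2/3}$. Then $t_n\to t$, and by Lemma \ref{lem:finemu}(a)
\begin{equation*}
 W_n(u)=\frac{V(x_++\ell u)-E_F}{\kappa\ell}+o(1),
\end{equation*}
where the last term does not depend on $u$. So $W_n(u)\to u$ locally uniformly.

Since $V\ge0$ is $C^1$, we have $V(x_++y)-E_F\ge-C|y|$ for all $y$. For $y>0$ the ratio $(V(x_++y)-E_F)/\log(1+y)$ is positive and continuous. It tends to $\kappa$ at $0$ and to $\infty$ at $\infty$, so it has a positive lower bound. Thus \eqref{eq:lower} holds with $\delta_n=\ell$. By \eqref{eq:fexp} and Lemma \ref{lem:tail},
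\begin{equation}\label{eq:dom}
 0\le\tilde B_n(u,u)\le\tilde K_n(u,u)\le\frac C{1+u^2},\qquad u\ge s .
\end{equation}

Let $A=(x_++\ell s,\infty)$. The $\Prob_\gc$-probability that $A$ is empty is
\begin{equation*}
 \sum_{m\ge0}\frac{(-1)^m}{m!}\int_{(s,\infty)^m}\det(\tilde K_n(u_i,u_j))_{i,j=1}^m\,du_1\dotsm du_m .
\end{equation*}
Each determinant lies between $0$ and $\prod_i\tilde K_n(u_i,u_i)$. By Lemma \ref{lem:local}, \eqref{eq:dom} and dominated convergence, the series tends to $F_t(s)$. For the same reasons
\begin{equation*}
 \frac{\tau(A)}{1+\sigma^2}=\int_s^\infty\frac{\tilde B_n(u,u)}{1+\sigma^2}\,du\to0 .
\end{equation*}
Theorem \ref{thm:equiv}(a) now transfers the limit to $\Prob_n$.
\end{proof}

\subsection{The rightmost particle: $T_n/\hbar^{2/3}\to\infty$}

We prove Theorem \ref{thm:edge}(b). From \eqref{eq:mu} and $f(\lambda)<e^{-\lambda}$,
\begin{equation}\label{eq:total}
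 \Lambda_n(-\infty)=n\int e^{(\mu(T_n)-\lambda)/T_n}d\nu>n,
\end{equation}
so $b_n$ is well defined. Translate the variable so that $x_+>1$ and $V'>0$ on $[1,\infty)$. By (B), on $[1,\infty)$ we have $V'(x)\asymp x^{\alpha-1}$ and $V(x)\asymp x^\alpha$. Also $V'(zx)/V'(x)\to1$ as $z\to1$, uniformly in $x\ge1$.

\paragraph{The potential on the thermal scale.}
Call a sequence $y_n$ \emph{admissible} if $y_n\ge1$ for large $n$ and $T_n/y_n^\alpha\to0$. For such a sequence put
\begin{equation*}
 \delta_n=\frac{T_n}{y_nV'(y_n)},\qquad \epsilon_n=\frac{\hbar V'(y_n)}{T_n^{3/2}},\qquad \gamma_n=\frac{V(y_n)-\mu(T_n)}{T_n},
\end{equation*}
and
\begin{equation}
 U_n(u)=\frac{V(y_n(1+\delta_nu))-V(y_n)}{T_n}=\int_0^u\frac{V'(y_n(1+\delta_nr))}{V'(y_n)}\,dr .
\end{equation}
Then $\delta_n\asymp T_n/y_n^\alpha\to0$, so $U_n(u)\to u$ locally uniformly.

The functions $U_n$ satisfy \eqref{eq:lower}. For $r\ge0$ the integrand is at least $c(1+\delta_nr)^{\alpha-1}\ge c/(1+\delta_nr)$, which gives the bound for $u\ge0$. There is $c_0>0$ such that the integrand is at most $2$ when $|\delta_nr|\le c_0$, which gives the bound for $-c_0/\delta_n\le u\le0$. For $u<-c_0/\delta_n$ we have $U_n(u)\ge-V(y_n)/T_n\ge-C/\delta_n\ge-C|u|/c_0$.

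By Lemma \ref{lem:tail}, whose first bound does not involve $\epsilon_n$, and dominated convergence, $\int_0^\infty e^{-U_n}du\to1$. Changing variables in \eqref{eq:Lambda}, we obtain
\begin{equation}\label{eq:Lasym}
 \Lambda_n(y_n)=\frac{e^{-\gamma_n}}{\sqrt{4\pi}\,\epsilon_n}(1+o(1)).
\end{equation}

\paragraph{Location of $b_n$.}
We claim that $b_n$ is admissible. Passing to subsequences, we may assume that $T_n$ has a limit in $[0,\infty]$.

If the limit is $0$, then $\mu(T_n)\to E_F$, so for large $n$ there are $y_n\to x_+$ with $V(y_n)=\mu(T_n)$. This sequence is admissible, with $\gamma_n=0$ and $\epsilon_n\to0$. By \eqref{eq:Lasym}, $\Lambda_n(y_n)\to\infty$. Hence $b_n>y_n$ for large $n$, and $b_n$ is admissible.

Otherwise $T_n$ is bounded below. Since $c|x|^\alpha-C\le V(x)\le C|x|^\alpha+C$ on $\R$, the ratio $\Lambda_n(LT_n^{1/\alpha})/\Lambda_n(-\infty)$ has a positive lower bound for each fixed $L$. By \eqref{eq:total}, $b_n/T_n^{1/\alpha}\to\infty$, and the claim follows.

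From now on $y_n=b_n$. Then $b_n\delta_n=a_n$, and \eqref{eq:Lasym} becomes
\begin{equation}\label{eq:gammaeps}
 e^{-\gamma_n}=\sqrt{4\pi}\,\epsilon_n(1+o(1)).
\end{equation}
We also have $\epsilon_n\to0$. Along a subsequence where $b_n$ is bounded, this is the hypothesis on $T_n$. Along a subsequence where $b_n\to\infty$, we use that $\mu(T_n)$ is bounded above by Lemma \ref{lem:mu}. Then $\gamma_n\ge V(b_n)/(2T_n)\to\infty$, and \eqref{eq:gammaeps} applies.

\paragraph{The Poisson limit.}
In the variable $u=(x-b_n)/a_n$, the operator $(H-\mu_n)/T_n$ becomes $h_n+\gamma_n'$. Here $h_n=-\epsilon_n^2\,d^2/du^2+U_n$, and $\gamma_n'=\gamma_n+o(1)$ by Lemma \ref{lem:finemu}(b). Let $Y_n=e^{-\gamma'_n-h_n}$. The rescaled kernel is that of $\tilde K_n=Y_n(I+Y_n)^{-1}$, and the eigenfunction expansions give
\begin{equation*}
 0\le Y_n(u,u)-\tilde K_n(u,u)\le Y_n^2(u,u),\qquad \tilde K_n^2(u,u)\le Y_n^2(u,u),
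\end{equation*}
where the squares are operator squares. By \eqref{eq:FK}, \eqref{eq:gammaeps} and dominated convergence, $Y_n(u,u)\to e^{-u}$. By Lemma \ref{lem:tail} with $\beta=1,2$, for $u\ge s$ we have $Y_n(u,u)\le C/(1+u^2)$ and $Y_n^2(u,u)\le C\epsilon_n/(1+u^2)$. Therefore
\begin{equation}\label{eq:L1}
 \int_s^\infty|\tilde K_n(u,u)-e^{-u}|\,du\to0,\qquad\int_s^\infty\tilde K_n^2(u,u)\,du\to0 .
\end{equation}
The total variation distance between two Poisson processes is at most the $L^1$ distance between their intensities. So Lemma \ref{lem:Poisson} and \eqref{eq:L1} give the asserted Poisson limit under $\Prob_\gc$.

Finally, for $A=(b_n+a_ns,\infty)$, \eqref{eq:L1} shows that $\tau(A)\to e^{-s}$. Since $\sigma^2\ge\tau(A)$ and $s$ is arbitrary, $\sigma\to\infty$. By Theorem \ref{thm:equiv}(a) the Poisson limit holds under $\Prob_n$ as well. The limiting probability that $A$ is empty is $\exp(-e^{-s})$, and Theorem \ref{thm:edge} is proved.

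\section{Proofs of Theorems \ref{thm:bulk} and \ref{thm:edged}}\label{sec:bulk}

Under the hypotheses of Lemma \ref{lem:local}, Theorem \ref{thm:equiv}(b) multiplied by $\ell^{dm}$ gives
\begin{equation}\label{eq:corr}
 \ell^{dm}R_n^{(m)}(y_n+\ell Ou_1,\dots,y_n+\ell Ou_m)\to\det\big(f_t(-\Delta+W)(u_i,u_j)\big)_{i,j=1}^m
\end{equation}
locally uniformly. For the determinantal limits it remains only to check those hypotheses.

\subsection{The bulk particles}

For Theorem \ref{thm:bulk}(a), take $y_n=x_0$, $\ell=\hbar$ and $O=I$. Then $t_n=T_n\to T$ and $W_n(u)=V(x_0+\hbar u)-\mu_n$. By Lemma \ref{lem:mu}, $W_n$ is uniformly bounded below and converges locally uniformly to $w$. So \eqref{eq:corr} applies.

For Theorem \ref{thm:bulk}(b), Lemma \ref{lem:mu} gives $\max_kp_k=p_0\le e^{\mu_n/T_n}\to0$. Hence $\sigma^2\ge n/2$ for large $n$. By Theorem \ref{thm:equiv}(b), $R_n^{(1)}(x)=K(x,x)(1+\bigO(1/n))$ uniformly in $x$, so $I_n=\int_{A_n}K(x,x)\,dx$ is bounded. We have $\tau(A_n)\le I_n$ and $\int_{A_n}K^2(x,x)\,dx\le p_0I_n$. By Theorem \ref{thm:equiv}(a) and Lemma \ref{lem:Poisson}, the distance in question is at most $(p_0+C/n)I_n$, which tends to $0$.

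\subsection{The edge in dimension $d$}

In Theorem \ref{thm:edged} we have $T_n\to0$, so $\mu_n\to V(x_0)$. The intermediate value theorem on the line through $x_0$ in the direction $\nabla V(x_0)$ provides the points $y_n$. We have $t_n\to t$ and
\begin{equation*}
 W_n(u)=\frac{V(y_n+\ell Ou)-V(y_n)}{\kappa\ell}+o(1).
\end{equation*}
This tends to $u^1$ locally uniformly, because $\nabla V$ is continuous at $x_0$. Since $V$ is nonnegative, and Lipschitz near $x_0$, we have $V(x)-V(y_n)\ge-C|x-y_n|$ for all $x$ and large $n$. Thus $W_n(u)\ge-C(1+|u|)$, and \eqref{eq:corr} proves Theorem \ref{thm:edged}.

\section{Application to the MNS model}\label{sec:MNS}

Under $x=\sqrt n\,y$, the operator $n^{-1}(-d^2/dx^2+x^2/4)$ becomes $H$ with $V(y)=y^2/4$, and $q=e^{-\eta}$ corresponds to $T_n=1/(n\eta)$. Here $\nu$ is Lebesgue measure on $[0,\infty)$. Hence
\begin{equation*}
 E_F=1,\qquad x_+=2,\qquad\kappa=1,\qquad e^{\mu(T_n)/T_n}=e^{1/T_n}-1=q^{-n}-1 .
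\end{equation*}
Since $T_n/\hbar^{2/3}=1/(\eta n^{1/3})$, Corollary \ref{cor:MNS}(a) is a case of Theorem \ref{thm:edge}(a).

For Corollary \ref{cor:MNS}(b), let $\hat b=\sqrt n\,b_n$, with $b_n$ as in the statement of Theorem \ref{thm:edge}(b). That theorem says that $\frac12\eta\hat b(\lambda_{\max}-\hat b)$ has the Gumbel limit. Relation \eqref{eq:gammaeps} says that $\hat b$ solves \eqref{eq:b} up to a factor $1+o(1)$. So $\log(\hat b/b)+\eta(\hat b^2-b^2)/4\to0$. The two terms have the same sign, so each tends to $0$. Thus $\hat b/b\to1$ and $\eta b(\hat b-b)\to0$, and we may replace $\hat b$ by $b$.

In the bulk, Theorem \ref{thm:bulk} gives the sine process whenever $n\eta\to\infty$ and Poisson statistics whenever $n\eta\to0$. If $n\eta\to c\in(0,\infty)$, take $x_0=2x$ and $u_i=\pi\sqrt c\,\xi_i$. In the variables $\xi_i$ the limiting kernel is
\begin{equation*}
 \int_0^\infty\frac{\cos(\pi(\xi_i-\xi_j)r)}{1+ae^{r^2}}\,dr,\qquad a=\frac{e^{cx^2}}{e^c-1},
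\end{equation*}
which is the kernel of \cite[Theorem 3(b)]{LW}.

\appendix

\section{Proof of Lemma \ref{lem:finemu}}\label{sec:app}

Let $\mathcal N_n(E)=\nu_n((-\infty,E])$ and $\mathcal N(E)=\nu((-\infty,E])=\pi^{-1}\int(E-V)_+^{1/2}dx$. By (A), the preimage under $V$ of a small interval around $E_F$ consists of finitely many intervals on which $|V'|\ge c$. Using $V$ as the integration variable on them, we see that $\mathcal N$ is differentiable at $E_F$, with $\mathcal N'(E_F)>0$. Also $\mathcal N(E_F)=1$.

We first recall the classical Pr\"ufer argument, which shows that uniformly for $E$ near $E_F$,
\begin{equation}\label{eq:Weyl}
 \mathcal N_n(E)=\mathcal N(E)+\bigO(\hbar\log(1/\hbar)).
\end{equation}
Impose Dirichlet conditions at the boundedly many points where $V=E\pm\hbar^{2/3}$. This changes the number of eigenvalues at most $E$ by $\bigO(1)$. The intervals on which $V\ge E+\hbar^{2/3}$ contribute no such eigenvalue. Those on which $|V-E|\le\hbar^{2/3}$ have length $\bigO(\hbar^{2/3})$. They contribute $\bigO(1)$ eigenvalues, by comparison with a constant potential, and they contribute $\bigO(\hbar)$ to $\mathcal N(E)$.

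On each remaining interval put $k=(E-V)^{1/2}$. Let $\psi$ be a nonzero solution of $H\psi=E\psi$ that vanishes at the left endpoint, and define a continuous angle by $\tan\theta=k\psi/(\hbar\psi')$. Then
\begin{equation*}
 \theta'=\frac k\hbar+\frac{k'}k\sin\theta\cos\theta .
\end{equation*}
By Sturm's oscillation theorem, the interval contributes $(\pi\hbar)^{-1}\int k+\bigO(1+\int|k'/k|)$ eigenvalues. Near the endpoints $k$ is monotone and at least $\hbar^{1/3}$, and elsewhere $k\ge c$. So $\int|k'/k|=\bigO(\log(1/\hbar))$, which proves \eqref{eq:Weyl}.

\paragraph{Part (a).}
Let $e_n=T_n+\hbar^{2/3}$ and $\mu=E_F+ze_n$, with $z\ne0$ fixed. The function $-f'$ is an even probability density bounded by $e^{-|r|}$, and
\begin{equation*}
 \int f_{T_n}(\lambda-\mu)\,d\nu_n=\int_\R\mathcal N_n(\mu+T_nr)(-f'(r))\,dr .
\end{equation*}
By \eqref{eq:GT}, $\mathcal N_n(E)\le Ce^E$, so the range $|r|>e_n^{-1/2}$ contributes $o(e_n)$. On the remaining range, \eqref{eq:Weyl} gives uniformly
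\begin{equation*}
 \mathcal N_n(\mu+T_nr)=1+\mathcal N'(E_F)(ze_n+T_nr)+o\big(e_n(1+|r|)\big).
\end{equation*}
The term linear in $r$ integrates to zero, so the integral is $1+\mathcal N'(E_F)ze_n+o(e_n)$. Taking $z$ small and of either sign gives $\mu_n=E_F+o(e_n)$. The same computation with $\nu$ in place of $\nu_n$ treats $\mu(T_n)$.

\paragraph{Part (b).}
We may assume that $T_n$ has a limit in $[0,\infty]$. If it is $0$ we use part (a), and if it is finite and positive we use Lemma \ref{lem:mu}. Let $T_n\to\infty$. Both $\mu_n/T_n$ and $\mu(T_n)/T_n$ tend to $-\infty$, and $f(\lambda)\sim e^{-\lambda}$ as $\lambda\to\infty$. The equations defining the two chemical potentials therefore give
\begin{equation*}
 e^{(\mu(T_n)-\mu_n)/T_n}=(1+o(1))\frac{\int e^{-\lambda/T_n}d\nu_n}{\int e^{-\lambda/T_n}d\nu}=(1+o(1))\frac{\sqrt{4\pi}\,\epsilon\,\Tr e^{-h}}{\int e^{-W(u)}du},
\end{equation*}
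where $h=-\epsilon^2d^2/du^2+W$, $W(u)=V(T_n^{1/\alpha}u)/T_n$ and $\epsilon=\hbar T_n^{-1/2-1/\alpha}\to0$. By (B), $W$ converges locally uniformly as $n\to\infty$, and $W(u)\ge\max(0,c|u|^\alpha-C)$. Hence the denominator converges to the integral of the limit of $e^{-W}$. The last quotient is at most $1$ by \eqref{eq:GT}, and its lower limit is at least $1$ by \eqref{eq:FK} and Fatou's lemma. This completes the proof.

\begin{thebibliography}{99}

\bibitem{ACQ} G.~Amir, I.~Corwin and J.~Quastel. Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions. \emph{Comm. Pure Appl. Math.}, 64:466--537, 2011.

\bibitem{BAT} S.~Barthelm\'e, P.-O.~Amblard and N.~Tremblay. Asymptotic equivalence of fixed-size and varying-size determinantal point processes. \emph{Bernoulli}, 25, 2019. arXiv:1803.01576.

\bibitem{BB} D.~Betea and J.~Bouttier. The periodic Schur process and free fermions at finite temperature. \emph{Math. Phys. Anal. Geom.}, 22, 2019. arXiv:1807.09022.

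\bibitem{BMEL} L.~Bittel, A.~A.~Mele, J.~Eisert and L.~Leone. Optimal trace-distance bounds for free-fermionic states: Testing and improved tomography. arXiv:2409.17953.

\bibitem{Bornemann} F.~Bornemann. On the scaling limits of determinantal point processes with kernels induced by Sturm--Liouville operators. \emph{SIGMA}, 12:083, 2016.

\bibitem{BR} O.~Bratteli and D.~W.~Robinson. \emph{Operator algebras and quantum statistical mechanics 2}. Springer, second edition, 1997.

\bibitem{CMO} F.~D.~Cunden, F.~Mezzadri and N.~O'Connell. Free fermions and the classical compact groups. \emph{J. Stat. Phys.}, 171:768--801, 2018.

\bibitem{Darroch} J.~N.~Darroch. On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.}, 35:1317--1321, 1964.

\bibitem{DLMS} D.~S.~Dean, P.~Le~Doussal, S.~N.~Majumdar and G.~Schehr. Noninteracting fermions at finite temperature in a $d$-dimensional trap: Universal correlations. \emph{Phys. Rev. A}, 94:063622, 2016.

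\bibitem{DL} A.~Deleporte and G.~Lambert. Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators. arXiv:2109.02121.

\bibitem{DF} P.~Diaconis and D.~Freedman. Finite exchangeable sequences. \emph{Ann. Probab.}, 8:745--764, 1980.

\bibitem{GMST} A.~Grabsch, S.~N.~Majumdar, G.~Schehr and C.~Texier. Fluctuations of observables for free fermions in a harmonic trap at finite temperature. arXiv:1711.07770.

\bibitem{Hajek} J.~H\'ajek. Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann. Math. Statist.}, 35:1491--1523, 1964.

\bibitem{JS} K.~Jogdeo and S.~M.~Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.}, 39:1191--1195, 1968.

\bibitem{Johansson} K.~Johansson. From Gumbel to Tracy--Widom. \emph{Probab. Theory Related Fields}, 138:75--112, 2007.

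\bibitem{LW} K.~Liechty and D.~Wang. Asymptotics of free fermions in a quadratic well at finite temperature and the Moshe--Neuberger--Shapiro random matrix model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 56:1072--1098, 2020. Theorem numbers refer to arXiv:1706.06653.

\bibitem{MNS} M.~Moshe, H.~Neuberger and B.~Shapiro. Generalized ensemble of random matrices. \emph{Phys. Rev. Lett.}, 73:1497--1500, 1994.

\bibitem{Simon} B.~Simon. \emph{Functional integration and quantum physics}. AMS Chelsea, second edition, 2005.

\bibitem{Soshnikov} A.~Soshnikov. Determinantal random point fields. \emph{Russian Math. Surveys}, 55:923--975, 2000.

\end{thebibliography}

\end{document}
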